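# Statistics of Resonances and Delay Times in the Fibonacci Chain: Beyond the Box-Counting Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-channel scattering from a semi-infinite Fibonacci chain. The distributions of resonance widths and Wigner delay times have been predicted to follow power laws with exponents $1+D_0^E$ and $2-D_0^E$, where $D_0^E$ is the box-counting dimension of the spectrum. We prove that, for every potential strength and almost every termination of the chain, both integrated distributions have well-defined exponents, and that neither exponent has the predicted value. The dimension $D_0^E$ must be replaced by numbers $d_\Gamma$ and $d_\tau$ with $D_0^E/2<d_\Gamma\le d_\tau<D_0^E$. They solve two fixed-point equations involving the multifractal spectrum of the absorption coefficient.

## 1. Introduction

The leakage of waves out of a complex sample is commonly described by two quantities: the widths $\Gamma$ of the poles of the scattering matrix, and the Wigner delay time $\tau_W$. For chaotic cavities their statistics are given by Random Matrix Theory [3]. For periodic and random chains there are rigorous results on resonances [4], and in the weakly disordered case a detailed analytical theory [5].

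Much less is known about critical quasi-periodic chains, whose spectrum is a Cantor set. For these, Steinbach, Ossipov, Kottos and Geisel [2] proposed
$$
\mathcal P(\Gamma)\sim\Gamma^{-\alpha},\quad \alpha=1+D_0^E,\qquad
\mathcal P(\tau_W)\sim\tau_W^{-\gamma},\quad \gamma=2-D_0^E. \tag{1}
$$
The evidence was a heuristic argument and numerical fits for the Harper and Fibonacci models. The same dimension was then used to describe the survival probability [6]. Kottos's review [1] presents (1) as its result on quasi-periodic systems and leaves the proof open. The closed Fibonacci chain has since been understood in great detail [11–14], but we know of no published proof or correction of (1).

The argument for (1) identifies the width of a state with the inverse of the time needed to reach the lead. This assumes that a wave arriving at the contact escapes with probability of order one. We show that this assumption fails for a typical termination of the Fibonacci chain. Each level of the substitution hierarchy contributes one factor to a matrix product, and the growth of this product acts as a barrier in front of the lead. The barrier changes both exponents in (1), and we determine the exponents that replace them. Multifractality is known to influence delay times at the Anderson transition [7], and it has been studied perturbatively for the closed Fibonacci chain [8].

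Several of our tools come from earlier work. Transfer matrices were decomposed along Fibonacci digits in [18]. The comparison of the Weyl function with truncated norms of solutions is due to Jitomirskaya and Last [19], and estimate (13) is a variant of the growth bounds of [20]. The distortion estimate in Section 4.3 is a fibre-bunching argument [21]. The use of a unitary representation in Section 4.4 goes back to Furstenberg and Virtser, and to Goldsheid for non-stationary Markov products [22]. Relations between the zeros of an inner function and moments of its derivative, including the special role of the exponent $1/2$, are classical [23].

Section 2 collects the known facts that we need. Section 3 sets up the scattering problem and states the result. The absorption coefficient is analyzed in Section 4, the resonances in Section 5 and the delay times in Section 6. Section 7 contains our conclusions.

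## 2. The Fibonacci Chain: A Brief Overview

We consider
$$
\psi_{n+1}+\psi_{n-1}+W_n\psi_n=E\psi_n . \tag{2}
$$
Let $\phi=(\sqrt5-1)/2$. The potential is $W_n=\lambda>0$ (letter $a$) if $n\phi+\omega \bmod 1\in[1-\phi,1)$, and $W_n=0$ (letter $b$) otherwise. The potential $\pm W$ of [1] corresponds to $\lambda=2W$. On the whole line the spectrum $\Sigma$ is a Cantor set of measure zero, independent of the phase $\omega$ [9]. We write $D=D_0^E$ for its dimension.

Brackets $\langle\cdot\rangle$ denote the average over $\omega\in[0,1)$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds, with constants independent of $\omega$, of the energy and of the level $k$ introduced next.

**Tiles and digits.** Put $a_0=a$, $b_0=b$, $a_{k+1}=a_kb_k$ and $b_{k+1}=a_k$. The two-sided potential has a unique nested partition into these tiles of level $k$ [10]. Let $e_k=1$ if the level-$k$ tile containing site $1$ is $b_k$, and $e_k=0$ otherwise.

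The tiles $a_k$ and $b_k$ occur with frequencies $\phi^{k+1}$ and $\phi^{k+2}$ per site. The string $e_0,\dots,e_k$ specifies the type of the tile and the position of site $1$ in it. Hence, for uniformly distributed $\omega$, the digits form a Markov chain with transition probabilities
$$
\Pr(0\to0)=\phi,\qquad \Pr(0\to1)=\phi^2,\qquad \Pr(1\to0)=1 .
$$
Its law is equivalent to that of the stationary chain, which is mixing.

**Trace map.** Let $A_k,B_k\in SL(2,\mathbb R)$ propagate $(\psi_n,\psi_{n-1})$ across $a_k$ and $b_k$. Then $A_{k+1}=B_kA_k$ and $B_{k+1}=A_k$. The points
$$
p_k(E)=\tfrac12(\operatorname{tr}A_k,\ \operatorname{tr}B_k,\ \operatorname{tr}A_kB_k^{-1})
$$
form an orbit of $T(x_1,x_2,x_3)=(2x_1x_2-x_3,x_1,x_2)$ on the surface
$$
x_1^2+x_2^2+x_3^2-2x_1x_2x_3=1+\lambda^2/4. \tag{3}
$$
Equation (3) says that the commutator $A_kB_kA_k^{-1}B_k^{-1}$ has trace $2+\lambda^2$. In particular, $A_k$ and $B_k$ have no common eigenvector. For $E\in\Sigma$ the orbits are uniformly bounded, and $\min(|\operatorname{tr}A_k|,|\operatorname{tr}B_k|)\le2$ [9].

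**Hyperbolicity.** The map $T$ preserves a smooth area on (3). For every $\lambda>0$, the points with bounded full orbit form a locally maximal hyperbolic set $\Lambda$, conjugate to a mixing subshift of finite type [11–13]. The line $E\mapsto p_0(E)$ meets the stable manifolds of $\Lambda$ transversally, exactly at the energies in $\Sigma$ [14]. We use the following standard consequences [14, 15].

Fix a Markov partition into small disjoint rectangles. From some level $k_0\ge5$ on, each orbit with $E\in\Sigma$ stays near the rectangles and so has an itinerary. The spectrum splits into finitely many pieces, each coded by all admissible itineraries with a given first symbol. A *cylinder of level $k$* consists of the energies in one piece that share their itinerary up to level $k$. Put $u_k=|dp_k/dE|$.

**(H1)** The level-$k$ cylinder containing $E$ has diameter $\asymp1/u_k(E)$. Its distance from the other cylinders of that level is $\gtrsim1/u_k(E)$.

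**(H2)** Suppose that two segments $p_{i+j}(E)$ and $p_{i'+j}(E')$, $0\le j\le k$, have the same itinerary. Then the expansion factors $u_{i+j}(E)/u_i(E)$ and $u_{i'+j}(E')/u_{i'}(E')$ are comparable, and
$$
|p_{i+j}(E)-p_{i'+j}(E')|\lesssim \frac{u_i}{u_{i+j}}+\frac{u_{i+j}}{u_{i+k}} .
$$
The first term is the stable contraction, which is reciprocal to the expansion because area is preserved.

**(H3)** One has $0<D<1$. The $D$-dimensional Hausdorff measure $\mu$ on $\Sigma$ gives mass $\asymp r^D$ to a cylinder of diameter $r$, and to an interval of length $r\le1$ centred on $\Sigma$. Consequently every real interval contains a subinterval of comparable length that misses $\Sigma$.

## 3. Quantum Scattering: Basic Concepts and Main Result

Let $H$ be the operator (2) on the sites $n\ge1$, with a Dirichlet boundary condition. The phase $\omega$ now specifies the termination. As in [1, 2], one channel is coupled to the first site with an energy-independent strength $\kappa>0$:
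$$
H_{\rm eff}=H-i\kappa|1\rangle\langle1|,\qquad
S(z)=\frac{1+i\kappa m(z)}{1-i\kappa m(z)},\qquad m(z)=\langle1|(H-z)^{-1}|1\rangle .
$$
The resonances are the poles $E_n-i\Gamma_n/2$ of $S$. For $E\notin\Sigma$ the delay time is $\tau_W(E)=d\arg S/dE$. The integrated distributions are
$$
\mathcal N(\Gamma)=\#\{n:\Gamma_n>\Gamma\},\qquad \mathcal M(\tau)={\rm Leb}\{E:\tau_W(E)>\tau\}.
$$
Prediction (1) reads $\mathcal N\sim\Gamma^{-D}$ and $\mathcal M\sim\tau^{D-1}$.

A positive imaginary part of the energy describes uniform absorption. The absorbed fraction of the incoming flux is
$$
X(z)=1-|S(z)|^2\asymp\frac{\operatorname{Im}m(z)}{1+|m(z)|^2}. \tag{4}
$$
Choose a point $E^{(j)}\in\Sigma$ in each box of the $\varepsilon$-grid that meets $\Sigma$. For $q\ge0$ define
$$
F(q)=\limsup_{\varepsilon\to0}\frac{\ln\sum_jX(E^{(j)}+i\varepsilon)^q}{\ln(1/\varepsilon)} . \tag{5}
$$
This is a box-counting dimension in which each box is weighted by its absorption. Clearly $F(0)=D$.

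**Theorem.** *Fix $\lambda>0$. For almost every $\omega$ and every $\kappa>0$ the following statements hold.*

*(i) The function $F$ depends only on $\lambda$. It is convex, non-increasing and Lipschitz with a constant $1-\delta<1$. Moreover $F(q)<D$ for all $q>0$.*

*(ii) As $\Gamma\to0$,*
$$
\mathcal N(\Gamma)=\Gamma^{-d_\Gamma+o(1)},\qquad\text{where}\quad d_\Gamma=F(d_\Gamma). \tag{6}
$$

*(iii) As $\tau\to\infty$,*
$$
\mathcal M(\tau)=\tau^{d_\tau-1+o(1)},\qquad\text{where}\quad d_\tau=F(\min\{d_\tau,1-d_\tau\}). \tag{7}
$$

*(iv) Each of these equations has a unique solution in $(0,1)$, and*
$$
D/2<d_\Gamma\le d_\tau<D. \tag{8}
$$
*If $d_\Gamma\le1/2$, then $d_\tau=d_\Gamma$.*

In the notation of (1), $\alpha=1+d_\Gamma<1+D_0^E$ and $\gamma=2-d_\tau>2-D_0^E$.

Part (iv) follows from part (i). The functions $s-F(s)$ and $s-F(\min\{s,1-s\})$ are strictly increasing on $[0,1]$ and change sign there. The second is at most the first, and they agree on $[0,1/2]$. This gives uniqueness, the inequality $d_\Gamma\le d_\tau$, and the last assertion. The bound $d_\tau<D$ follows from $F(q)<D$. Finally, $d_\Gamma\ge D-(1-\delta)d_\Gamma$ gives $d_\Gamma>D/2$.

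It is convenient to replace boxes by cylinders. For a cylinder $I$ of level $k$, choose $E_I\in I$ and put
$$
r_I=1/u_k(E_I),\qquad \zeta_I=E_I+ir_I,\qquad X_I=X(\zeta_I),\qquad Z(s,q)=\sum_I r_I^sX_I^q ,
$$
where the sum runs over all levels. By (H1) and (H3), each point $E+i\varepsilon$ with $E\in\Sigma$ and $\varepsilon\le1$ lies within a fixed hyperbolic distance of at least one, and at most boundedly many, of the $\zeta_I$. By the Schwarz–Pick lemma, $X$ changes by a bounded factor over such a distance. Hence $Z(s,q)$ converges for $s>F(q)$ and diverges for $s<F(q)$.

## 4. Absorption

This section proves part (i). Throughout, $E\in\Sigma$.

### 4.1. Renormalized frames

For a point of the surface (3), define
$$
\hat A=\begin{pmatrix}x_1&1\\x_1^2-1&x_1\end{pmatrix},\qquad
\hat B=\begin{pmatrix}x_2&(x_2^2-1)/\beta\\ \beta&x_2\end{pmatrix},\qquad \beta=x_1x_2-x_3\pm\frac\lambda2 . \tag{9}
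$$
We choose the sign so that $|\beta|\ge\lambda/4$, and keep it constant near each rectangle. By (3), the half-traces of $\hat A$, $\hat B$ and $\hat A\hat B^{-1}$ are $x_1,x_2,x_3$. Let $\hat A_k,\hat B_k$ be the matrices (9) at $p_k(E)$. They are uniformly bounded.

Irreducible real pairs with the same three traces are conjugate by a real matrix, unique up to a scalar. Thus $A_k=U_k\hat A_kU_k^{-1}$ and $B_k=U_k\hat B_kU_k^{-1}$, with $|\det U_k|=1$.

The matrix $R_k=U_k^{-1}U_{k+1}$ conjugates $(\hat B_k\hat A_k,\hat A_k)$ to $(\hat A_{k+1},\hat B_{k+1})$. It solves a linear system with a one-dimensional solution space. Up to sign, it is therefore a locally smooth function of $p_k$. By compactness $R_k$ is uniformly bounded, and so is $U_0$.

We say that a solution of (2) has *coordinates* $v$ on a level-$k$ tile if $(\psi_n,\psi_{n-1})=U_kv$ at the first site of the tile. Its *weight* $\sum|\psi_n|^2$ on the tile is a quadratic form, $Q_k^a(v)$ or $Q_k^b(v)$. Put $t_k=\operatorname{tr}Q_k^a+\operatorname{tr}Q_k^b$. We claim that, for $k\ge k_0$,
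$$
Q_k^a(v)\asymp Q_k^b(v)\asymp t_k|v|^2,\qquad t_{k+1}\asymp t_k\asymp u_k. \tag{10}
$$

The substitution rule gives
$$
Q^a_{k+1}(v)=Q_k^a(R_kv)+Q_k^b(\hat A_kR_kv),\qquad Q^b_{k+1}(v)=Q^a_k(R_kv).
$$
Hence $\operatorname{tr}Q^a_{k+1}\asymp t_k\asymp t_{k+1}$. For $k\ge1$ there is thus a unit vector $\mathbf n$ with $Q_k^a(v)\gtrsim t_k(\mathbf n\cdot v)^2$.

Now $a_{k+3}=a_kb_ka_ka_kb_k$. If $v$ denotes the coordinates on the first of these five tiles, the total weight is at least a constant times
$$
t_k\big[(\mathbf n\cdot v)^2+(\mathbf n\cdot\hat B_k\hat A_kv)^2+(\mathbf n\cdot\hat A_k\hat B_k\hat A_kv)^2\big].
$$
If the bracket vanished for some $v\ne0$, the line $\mathbf n^\perp$ would be invariant under both $\hat A_k$ and $\hat B_k$, which is impossible. By compactness the bracket is $\gtrsim|v|^2$. This proves the bounds on $Q^a$, and those on $Q^b$ follow from the recursion.

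It remains to compare $t_k$ with $u_k$. Let $M$ be the transfer matrix of a tile and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Differentiating the product of one-site matrices gives $M^{-1}\partial_EM=JQ$, where $Q$ is the matrix of the weight in the original coordinates. In the renormalized frame this yields
$$
\partial_E\operatorname{tr}A_k=\pm\operatorname{tr}(\hat A_kJQ_k^a),\qquad \partial_E\operatorname{tr}B_k=\pm\operatorname{tr}(\hat B_kJQ_k^b). \tag{11}
$$
Since the third coordinate of $p_k$ is the second coordinate of $p_{k-1}$, we get $u_k\lesssim t_k$.

For the converse, let $\hat M$ be one of $\hat A_k,\hat B_k$ with $|\operatorname{tr}\hat M|\le2$. The symmetric part of $\hat MJ$ has determinant $1-(\operatorname{tr}\hat M)^2/4\ge0$, so it is semidefinite. By (9), it has a diagonal entry of modulus $1$ or $|\beta|$. The corresponding derivative in (11) therefore has modulus $\gtrsim t_k$. This completes the proof of (10).

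### 4.2. The barrier

Define
$$
g_j=\hat A_j^{e_j}R_j,\qquad G_{i,k}=g_ig_{i+1}\cdots g_{k-1}. \tag{12}
$$
If a solution has coordinates $v$ on the level-$k$ tile containing site $1$, then it has coordinates $G_{i,k}v$ on the level-$i$ tile containing site $1$. In particular $(\psi_1,\psi_0)=U_0G_{0,k}v$.

A tile of level $j+2$ consists of two or three tiles of level $j$, and by (10) these carry comparable weights. So the weight grows by a fixed factor larger than one every two levels. Applying (10) at levels $i$ and $k$, we find a constant $\theta<1$ such that
$$
1\le\|G_{i,k}\|^2\lesssim\theta^{k-i}\,t_k/t_i\qquad(k_0\le i\le k). \tag{13}
$$

We next show that
$$
X(E+i/t_k)\asymp\|G_{0,k}\|^{-2}. \tag{14}
$$
Put $\varepsilon=1/t_k$. Let $\psi$ be the square-summable solution on the half-line at energy $E+i\varepsilon$, so that $m=-\psi_1/\psi_0$. Write $(\psi_1,\psi_0)=U_0G_{0,k}v$ with $v\in\mathbb C^2$. Let $f$ be the solution at the real energy $E$ with the same initial data.

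Let $\Omega$ run from site $1$ to the end of the level-$k$ tile that follows the one containing site $1$. It contains one full tile and is contained in two, so $\|f\|_\Omega^2\asymp t_k|v|^2$.

The real solutions $f^{(1)},f^{(2)}$ with coordinates $(1,0)$ and $(0,1)$ have Wronskian $\pm1$. Variation of constants gives
$$
\psi_n=f_n\pm i\varepsilon\sum_{1\le j<n}\big(f^{(1)}_nf^{(2)}_j-f^{(2)}_nf^{(1)}_j\big)\psi_j .
$$
On $\Omega$ the kernel has norm at most $2\|f^{(1)}\|_\Omega\|f^{(2)}\|_\Omega\lesssim t_k$. Thus $\|f\|_\Omega\lesssim\|\psi\|_\Omega$. Conservation of flux now gives
$$
|v|^2\lesssim\varepsilon\sum_{n\ge1}|\psi_n|^2=|\operatorname{Im}(\psi_1\bar\psi_0)|=|\det(\operatorname{Re}v,\operatorname{Im}v)|\le|v|^2 .
$$
Both singular values of the real matrix $(\operatorname{Re}v,\operatorname{Im}v)$ are therefore $\asymp|v|$. It follows that $|\psi_0|^2+|\psi_1|^2\asymp\|G_{0,k}\|^2|v|^2$. Substitution in (4) proves (14).

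### 4.3. The function $F$

We first show that, up to a bounded factor, the norm of a product (12) depends only on the digits and on the itinerary.

Take two orbit segments with the same itinerary and the same digits. Relabel their levels as $0,\dots,k$. After adjusting signs, their factors satisfy $g'_j=(1+\Delta_j)g_j$. By (H2) and (10),
$$
\|\Delta_j\|\lesssim t_0/t_j+t_j/t_k .
$$
Let $j_0$ be the first index with $t_j^2\ge t_0t_k$. Up to a constant, the first term dominates for $j<j_0$ and the second for $j\ge j_0$. Moving the early perturbations to the left and the late ones to the right gives
$$
G'_{0,k}=\prod_{j<j_0}\big(1+G_{0,j}\Delta_jG_{0,j}^{-1}\big)\;G_{0,k}\prod_{j_0\le j<k}\big(1+G_{j,k}^{-1}\Delta_jG_{j,k}\big).
$$
By (13), the corrections are $O(\theta^j)$ in the first product and $O(\theta^{k-j})$ in the second. Both products are bounded. Exchanging the two segments gives $\|G'_{0,k}\|\asymp\|G_{0,k}\|$.

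For each admissible itinerary $w$ of length $k$, fix one occurrence, starting at some level $i$. Set $r_w=t_i/t_{i+k}$ and $X_w(e)=\|G_{i,i+k}\|^{-2}$, computed with the digit string $e$. Other occurrences give comparable values.

By (10) and (13), $r_w$ is bounded above and below by exponentially decreasing functions of $k$. Submultiplicativity of the norm and (13) then give, for some $\delta\in(0,1)$,
$$
r_{ww'}\asymp r_wr_{w'},\qquad X_{ww'}(ee')\gtrsim X_w(e)X_{w'}(e'),\qquad r_w^{1-\delta}\lesssim X_w\le1. \tag{15}
$$
By (14), a cylinder $I$ with itinerary $w$ has $r_I\asymp r_w$ and $X_I\asymp X_w(e_{k_0}e_{k_0+1}\dots)$.

Put $Z_k(e)=\sum_{|w|=k}r_w^sX_w(e)^q$. By mixing, any two admissible words can be joined by a connecting word of a fixed length $\ell$. Replacing the last $\ell$ symbols of a word by a connector is boundedly many-to-one, and it changes each term by a bounded factor. Hence
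$$
Z_{k+k'}(e_0e_1\dots)\gtrsim Z_k(e_0e_1\dots)\,Z_{k'}(e_ke_{k+1}\dots).
$$
Kingman's theorem [24] shows that the pressure
$$
P(s,q)=\lim_{k\to\infty}k^{-1}\ln Z_k \tag{16}
$$
exists almost surely and in mean, and is non-random. The functions $k^{-1}\ln Z_k$ are uniformly Lipschitz in $(s,q)$, so one null set serves for all parameters.

The series $Z(s,q)$ is bounded above and below by constant multiples of $\sum_kZ_k$, evaluated on fixed shifts of the digits. For the lower bound, one attaches each word to the first symbol of a piece by a connector. Since $P$ decreases strictly in $s$, the number $F(q)$ is the unique root of
$$
P(F(q),q)=0. \tag{17}
$$
Thus $F$ depends only on $\lambda$. It is convex because $P$ is jointly convex. Monotonicity and the Lipschitz constant $1-\delta$ follow from the last relation in (15).

For the lower bounds in (6) and (7) we need many suitable cylinders at every scale.

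**Lemma.** *Fix $q\ge0$ and $\eta>0$. There is $\chi\in[0,1-\delta/2]$ such that, for almost every $\omega$ and all sufficiently small $\varepsilon$, at least $\varepsilon^{-F(q)-q\chi+\eta}$ cylinders of a common level satisfy*
$$
\varepsilon^{1+\eta}\le r_I\le\varepsilon^{1-\eta},\qquad X_I\ge\varepsilon^{\chi+\eta}.
$$

*Proof.* Take $s=F(q)$ and a large integer $K$. For each digit block of length $K$, sort the words of length $K$ by the integer parts $\xi$ and $\xi'$ of $-\ln r_w$ and $-\ln X_w$. There are $O(K^2)$ classes. Select the class that contributes most to $Z_K$, and let $h$ be the logarithm of its size. Then
$$
h-s\xi-q\xi'\ge\ln Z_K-O(\ln K).
$$
Let bars denote averages over the stationary digit chain. Equations (15)–(17) give
$$
\bar h\ge s\bar\xi+q\bar\xi'-o(K),\qquad \bar\xi\asymp K,\qquad 0\le\bar\xi'\le(1-\delta)\bar\xi+O(1).
$$

Cut the digit sequence after level $k_0$ into blocks of length $K$, each preceded by $\ell$ spare digits. For each of the first $n$ blocks choose any word of its selected class, and join the words by connectors. Different choices give different cylinders of the same level.

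By the ergodic theorem there are $\exp[n(\bar h+o(1))]$ such cylinders. By (15) they satisfy
$$
-\ln r_I=n(\bar\xi+O(1)),\qquad -\ln X_I\le n(\bar\xi'+O(1)),
$$
for large $n$, with $O(1)$ independent of $K$. Set $\chi=\bar\xi'/\bar\xi$ and $n=\lfloor\ln(1/\varepsilon)/\bar\xi\rfloor$. The claim follows once $K$ is large enough. ∎

### 4.4. Strict decrease of $F$

A real matrix $g$ with $|\det g|=1$ acts unitarily on $L^2$ of the projective line, with normalized Lebesgue measure, by
$$
(\pi(g)f)(v)=|g^{-1}v|^{-1}f\big(g^{-1}v/|g^{-1}v|\big),\qquad |v|=1 .
$$
For the constant function $\mathbf 1$ we have $(\mathbf 1,\pi(g)\mathbf 1)\ge\|g\|^{-1}$. Also $U_0G_{0,k}=A_0^{e_0}\cdots A_{k-1}^{e_{k-1}}U_k$, and $U_k$ does not depend on $\omega$. Therefore
$$
\big\langle\|G_{0,k}\|^{-1}\big\rangle\lesssim\big\|\big\langle\pi(A_0^{e_0}\cdots A_{k-1}^{e_{k-1}})\big\rangle\big\|. \tag{18}
$$

Choose $p_*\in\Lambda$ with at most one vanishing coordinate. This excludes only six points of (3). At $p_*$, the group generated by $\hat A$ and $\hat B$ contains a hyperbolic element, namely the commutator, and it fixes no line.

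It also preserves no pair of lines. Otherwise two of $\hat A,\hat B,\hat A\hat B^{-1}$ would exchange the lines, and so would have zero trace. The group is thus non-elementary, and it contains two hyperbolic elements $h_1,h_2$ with no common fixed point [25].

Choose four disjoint open arcs $O_i^\pm$ around these fixed points. After replacing $h_i$ by a power, we may assume that it maps the complement of $O_i^-$ into $O_i^+$. This remains true, for the same two words in $\hat A$ and $\hat B$, on a neighbourhood $\mathcal U$ of $p_*$.

For a unit vector $f$, let $\nu=|f|^2dv$. The measure associated with $\pi(h_i)f$ is the image of $\nu$ under $h_i$. Hence
$$
\nu(O_i^+)+\nu(O_i^-)\ge1-2\|\pi(h_i)f-f\| .
$$
The arcs are disjoint, so $\|\pi(h_i)f-f\|\ge1/4$ for $i=1$ or $i=2$.

The $h_i$ are fixed words in $\hat A$, $\hat B\hat A$ and their inverses. One of $\pi(\hat A)$ and $\pi(\hat B\hat A)$ must therefore move $f$ by at least a fixed amount. The parallelogram law and conjugation by $U_j$ now give a constant $c>0$ such that
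$$
\|1+\pi(A_j)+\pi(A_{j+1})\|\le3-c\qquad\text{whenever }p_j(E)\in\mathcal U. \tag{19}
$$

Let $n_k(E)$ be the number of levels $j<k$ with $p_j(E)\in\mathcal U$. Select at least $n_k/5-O(1)$ of them, at mutual distance five or more and with $1\le j\le k-3$. Condition on all digits outside the blocks $e_{j-1}e_je_{j+1}e_{j+2}$.

By the Markov property the blocks are then independent. In each block, the patterns $0000$, $0100$ and $0010$ have conditional probabilities bounded below. They contribute the operators $1$, $\pi(A_j)$ and $\pi(A_{j+1})$. By (19), the average over each block has norm at most a constant smaller than one. Thus (18) is $\lesssim\rho^{n_k(E)}$ for some $\rho<1$.

Take the Markov partition so fine that $\mathcal U$ contains the neighbourhood of one rectangle. By mixing and (H3), a fixed fraction of the $\mu$-measure of any cylinder visits $\mathcal U$ within the next $\ell+1$ levels. Consequently $\int\rho^{n_k}d\mu$ decays exponentially in $k$. Using (14) and (H3), we obtain $\rho'<1$ with
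$$
\Big\langle\sum_{I\text{ of level }k}r_I^DX_I^{1/2}\Big\rangle\lesssim(\rho')^{k}. \tag{20}
$$
Since $r_I$ decreases at most exponentially with the level, $\langle Z(s,1/2)\rangle$ is finite for some $s<D$. Hence $F(1/2)<D$. Convexity and monotonicity give $F(q)<D$ for every $q>0$. This completes the proof of part (i).

## 5. Resonances

Put $y_n=\Gamma_n/2$ and $z_n=E_n+iy_n$. The $z_n$ are the zeros of $S$ in the upper half-plane, and they lie in a bounded set.

### 5.1. Widths and absorption

Outside $\Sigma$ the function $m$ is meromorphic. Each of its poles there is a zero of the whole-line Green function at site $0$. That Green function is strictly monotone in each gap, so $m$ has at most one pole per gap. Since $\arg S=2\arctan(\kappa m)$,
$$
\int_{\rm gap}\tau_W\,dE\le4\pi \tag{21}
$$
for every gap, including the two unbounded ones.

The function $S$ is inner, and it is analytic at infinity. Its canonical factorization gives
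$$
\tau_W(E)=\sum_n\frac{2y_n}{|E-z_n|^2}+\int\frac{2\,d\sigma(x)}{(E-x)^2}, \tag{22}
$$
where $\sigma$ is a positive measure on $\Sigma$.

By (H3), any interval $(x-r,x+r)$ contains a subinterval of length $\asymp r$ lying in one gap. Integrating (22) over that subinterval and using (21) gives
$$
\sum_{|z_n-x|\le r}y_n+\sigma([x-r,x+r])\lesssim r. \tag{23}
$$
So $\sigma$ is absolutely continuous. It is carried by a null set, and hence $\sigma=0$.

For $\zeta=x+ir$ we therefore have $|S(\zeta)|^2=\prod_n(1-b_n)$, where $b_n=4ry_n/|\zeta-\bar z_n|^2$. Summing (23) over dyadic shells shows that $\sum b_n\lesssim1$. Since $1-\exp(-\sum b_n)\le X\le\sum b_n$, we obtain
$$
r_IX_I\asymp\sum_n y_n\frac{r_I^2}{|\zeta_I-\bar z_n|^2}. \tag{24}
$$

### 5.2. Upper bound

Put $\varrho_n=\max\{y_n,\operatorname{dist}(E_n,\Sigma)\}$. Assign to resonance $n$ a cylinder $I(n)$ that contains a point of $\Sigma$ nearest to $E_n$ and has $r_{I(n)}\asymp\varrho_n$. Keeping one term in (24) gives
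$$
y_n\lesssim r_{I(n)}X_{I(n)}. \tag{25}
$$
Here $r_I$ is the inverse time scale that appears in the argument for (1). The additional factor $X_I$ is the effect of the barrier.

Each cylinder $I$ receives boundedly many resonances. For those with $y_n\ge\operatorname{dist}(E_n,\Sigma)$, this follows from (23). For each of the others, the interval $|E-E_n|\le y_n$ lies in a gap, and the corresponding term of (22) contributes $\pi$ to (21). A gap thus carries at most four of them. The relevant gaps have length $\gtrsim r_I$ and lie within a distance $\lesssim r_I$ of $E_I$, so their number is bounded.

It follows that $\sum_ny_n^s\lesssim Z(s,s)$. This is finite for $s>d_\Gamma$, and therefore
$$
\mathcal N(\Gamma)\le\Gamma^{-d_\Gamma-o(1)}. \tag{26}
$$

### 5.3. Lower bound

Write $d=d_\Gamma$. Apply the Lemma with $q=d$ and put $Y=\varepsilon^{1+\chi+2\eta}$. As $\eta$ is arbitrary, we get
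$$
\#\{I:r_IX_I\ge Y\}\ge Y^{-d+o(1)}\qquad(Y\to0). \tag{27}
$$
We must show that these cylinders require a comparable number of resonances.

For $s>D/2$,
$$
\sum_I\left(\frac{r_I}{|\zeta_I-\bar z_n|}\right)^{2s}\lesssim\ln(2+1/y_n). \tag{28}
$$
Indeed, consider the dyadic shell $|\zeta_I-\bar z_n|\asymp R$. By (H3) it contains $\lesssim(R/r)^D$ cylinders of size $\asymp r\lesssim R$. Summing over dyadic $r$, the shell contributes $O(1)$ because $2s>D$. Only shells with $y_n\lesssim R\lesssim1$ occur.

Let $\mathcal G$ be any set of resonances, and let $D/2<s\le1$. By subadditivity of $x^s$ and (28), the number of cylinders for which $\mathcal G$ contributes $\gtrsim Y$ to (24) is
$$
\lesssim Y^{-s}\sum_{n\in\mathcal G}y_n^s\ln(2+1/y_n). \tag{29}
$$

Fix a small $\eta>0$. Divide the resonances into a narrow group with $y_n<Y^{1+\eta}$, a broad group with $y_n>Y^{1-\eta}$, and the middle group between them. For each cylinder counted in (27), one of the three groups contributes $\gtrsim Y$.

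For the narrow group take $s=1$ in (29). By (26), the result is at most $Y^{-d+\eta(1-d)-o(1)}$.

For the broad group take $s\in(D/2,d)$, which is possible by (8). The result is at most $Y^{-d+\eta(d-s)-o(1)}$.

Both numbers are negligible compared with (27). The middle group must therefore account for $Y^{-d+o(1)}$ cylinders or more. Equation (29) with $s=1$ then gives
$$
\#\{n:Y^{1+\eta}\le y_n\le Y^{1-\eta}\}\ge Y^{-d+\eta+o(1)}. \tag{30}
$$
Since $\eta$ is arbitrary, (26) and (30) prove (6).

## 6. Delay times

### 6.1. Upper bound

Far from $\Sigma$ the delay time is bounded, so it suffices to work in a bounded energy window. For $E\notin\Sigma$ put $r=\operatorname{dist}(E,\Sigma)$. Choose a cylinder $I$ that contains a nearest point of $\Sigma$ and has $r_I\asymp r$. The energies assigned to a given $I$ have measure $\lesssim r_I$.

Consider the terms of (22) with $|E-z_n|\ge r/2$. They satisfy $|\zeta_I-\bar z_n|\lesssim|E-z_n|$, so by (24) their sum is $\lesssim X_I/r_I$. Every remaining term has $|E-E_n|<\varrho_n$. For $0<s<1$ this gives
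$$
\int\tau_W^{1-s}dE\lesssim Z(s,1-s)+\sum_n\int_{|x|<\varrho_n}\left(\frac{y_n}{x^2+y_n^2}\right)^{1-s}dx .
$$

For $s<1/2$ the last integral is dominated by the peak of the Lorentzian, and it is $\lesssim y_n^s$. For $s>1/2$ it is dominated by the wings, and it is $\lesssim\varrho_n^s(y_n/\varrho_n)^{1-s}$. By (25) and the bounded multiplicity of $n\mapsto I(n)$,
$$
\int\tau_W^{1-s}dE\lesssim Z(s,\min\{s,1-s\})\qquad(s\ne1/2). \tag{31}
$$
The right-hand side is finite for $s>d_\tau$. Markov's inequality gives $\mathcal M(\tau)\le\tau^{d_\tau-1+o(1)}$.

### 6.2. Lower bound

Suppose first that $d_\Gamma\le1/2$, so that $d_\tau=d_\Gamma$. Among the resonances counted in (30), select the most populated dyadic range of widths. This costs only a logarithmic factor.

By (23), the intervals $|E-E_n|\le y_n$ of the selected resonances have bounded overlap. Almost everywhere on them, $\tau_W\ge1/y_n\ge Y^{\eta-1}$. Their union has measure at least $Y^{1-d_\Gamma+2\eta+o(1)}$. Letting $\eta\to0$ proves (7) in this case.

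Suppose now that $d_\Gamma>1/2$. Then $d_\tau>1/2$, and so $d_\tau=F(1-d_\tau)$. If $|E-E_I|\le r_I$, then $|E-z_n|\lesssim|\zeta_I-\bar z_n|$ for every $n$. Equations (22) and (24) give $\tau_W(E)\gtrsim X_I/r_I$ for almost every such $E$.

Apply the Lemma with $q=1-d_\tau$. By (H1), we can place disjoint intervals of length $\asymp r_I$ around the points $E_I$ of the resulting family. Hence
$$
\tau_W\gtrsim\varepsilon^{-(1-\chi)+2\eta}\quad\text{on a set of measure}\ \gtrsim\varepsilon^{(1-d_\tau)(1-\chi)+2\eta}.
$$
Since $1-\chi\ge\delta/2$ and $\eta$ is arbitrary, (7) follows. This completes the proof of the Theorem.

### 6.3. Strong and weak potentials

Both branches of (7) occur. As $\lambda\to\infty$ one has $D\to0$ [16]. For strong potentials, therefore, $d_\tau=d_\Gamma$ and $\alpha+\gamma=3$.

For weak potentials we use the dimension $D_{\rm dos}$ of the density of states. We claim that
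$$
d_\Gamma\ge\frac{D_{\rm dos}}{2-D_{\rm dos}}. \tag{32}
$$
By [14], the topological entropy of $T$ on $\Lambda$ is $\ln(1/\phi)$. The Lyapunov exponent of its measure of maximal entropy is $\ln(1/\phi)/D_{\rm dos}$. There are thus $\asymp\phi^{-k}$ cylinders of level $k$, and the mean of $\ln t_k$ over them is $k\ln(1/\phi)/D_{\rm dos}+o(k)$.

As the digits vary, site $1$ runs through the sites of a level-$k$ tile, each position having probability $\asymp\phi^k$. Equations (10) and (14) then give $\langle1/X_I\rangle\lesssim\phi^kt_k$. Jensen's inequality, applied to the sum over cylinders and to the phase average, yields
$$
P(s,s)\ge\ln(1/\phi)\,\big(1+s-2s/D_{\rm dos}\big).
$$
Setting $s=d_\Gamma$ proves (32). Since $D_{\rm dos}\to1$ as $\lambda\to0$ [17], both $d_\Gamma$ and $d_\tau$ tend to one. For weak potentials the delay exponent is therefore determined by $d_\tau=F(1-d_\tau)$.

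## 7. Conclusions

For every potential strength and almost every termination, the resonance widths and delay times of the open Fibonacci chain obey the power laws (6) and (7). Their exponents differ strictly from those in (1). They are determined by the function $F$, which is computed from transfer matrices of the closed chain through (12), (16) and (17). The discrepancy comes from the growth of a matrix product driven by the digits of the termination point.

The theorem concerns almost every phase. It makes no statement about a prescribed phase such as $\omega=0$, and so it does not conflict with the fits to particular finite samples reported in [1, 2].

Three questions remain open. We have no closed expression for $F$. For weak potentials, $d_\Gamma$ and $d_\tau$ solve different equations, but we have not proved that they are different numbers. Finally, the proof relies on the hyperbolicity of the trace map and does not cover the critical Harper model.
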